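# Dynamical mean-field limit for Langevin dynamics with random data and a measurable nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dynamical mean-field theory gives the exact high-dimensional limit of Langevin dynamics, and of noisy gradient descent with vanishing step, when the force exerted by each sample is only Borel measurable with linear growth. The mean-field equations have a unique solution on every time interval, and the limit does not depend on the law of the data entries. Earlier continuous-time theorems require a differentiable Lipschitz force. They therefore exclude ReLU networks, which are covered here. The proof replaces the linear response calculation by an exact change of measure. It needs a positive noise level and does not apply to noiseless gradient flow.

## 1. Introduction

This paper concerns the system

$$
d\theta_t=-\Big(\theta_t\Lambda_t^\top+\sum_{i=1}^n x_i\,\ell(t,\theta_t^\top x_i,y_i,a_t)^\top\Big)dt+dB_t,\qquad
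\dot a_t=\frac1n\sum_{i=1}^n h(t,\theta_t^\top x_i,y_i,a_t)\tag{1}
$$

on a fixed interval $[0,T]$, as $d\to\infty$ and $n/d\to\delta\in(0,\infty)$. The unknowns are $\theta_t\in\mathbb R^{d\times k}$ and $a_t\in\mathbb R^{k'}$, with $k,k'$ fixed. The noise $B$ is a standard Brownian motion; other positive noise levels reduce to this one by scaling. The data $x_i\in\mathbb R^d$ have independent entries, and the labels are $y_i=\varphi(\theta_*^\top x_i,z_i)$. Apart from a growth bound, $\ell$ and $h$ need only be *Borel measurable* in $r=\theta^\top x$.

We also treat the Euler scheme, that is, noisy gradient descent. There $\theta_t,a_t$ on the right of (1) are replaced by $\theta_{\kappa(t)},a_{\kappa(t)}$, where $\kappa(t)=\eta\lfloor t/\eta\rfloor$. The value $\eta=0$ stands for $\kappa(t)=t$.

The main example is the training of a neural network with first layer $\theta$ and second layer $a$. Dynamical mean-field theory (DMFT) predicts that the limit is described by a single $k$-dimensional process with memory. It originates in spin glasses [19], where it was proved in [3, 4]; see also [2]. For the perceptron it was derived heuristically in [1], and for two-layer networks it is the basis of [16].

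The closest rigorous result is due to Celentano, Cheng and Montanari [7]. They treat (1) without noise and without $a$, for Lipschitz $\ell$ with Lipschitz Jacobian. Fan, Ko, Loureiro, Lu and Shen [10] include Brownian noise, for linear $\ell$ and a smooth nonlinear regularizer. Stochastic gradient dynamics are treated in [11, 18], and another method is developed in [6], always for smooth losses. For a fixed number of discrete steps, see [8, 12]. To our knowledge, no continuous-time result allows a discontinuous $\ell$. In particular, the prediction had not been proved for ReLU networks.

The usual proof discretizes time and controls the error by Gronwall's lemma, uniformly in $d$. For discontinuous $\ell$ this comparison breaks down (Section 4.1). Moreover, the limiting equations in their usual form contain $\nabla_r\ell$. Nor can the whole drift be removed by Girsanov's theorem at a bounded cost, since its norm is of order $\sqrt d$.

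We first write the equations without derivatives of $\ell$. A *field* is a random element $(y,w_*,w,M)$, where $M$ is a standard Brownian motion in $\mathbb R^k$ and

$$
w_t=\zeta_t+\int_0^tR(t,s)\,dM_s,\qquad R(t,s)=I+\int_s^tK(u,s)\,du .\tag{2}
$$

Here $K$ is a deterministic square integrable $k\times k$ kernel, and $\zeta$ is absolutely continuous with $\mathbb E\int_0^T|\dot\zeta|^2<\infty$. We require that $(y,w_*,\zeta)$ be independent of $M$ and that $|y|+|w_*|+\|w\|_\infty$ have all moments. Put $v=\frac d{dt}(w-M)$.

The field is *Gaussian* if $(w_*,w,M)$ is centered Gaussian, $(w_*,w_0)\sim N(0,\Sigma)$, and $y=\varphi(w_*,z)$ with $z$ a copy of $z_1$ independent of $(w_*,w,M)$. The matrix $\Sigma$ is specified in Hypothesis 1 below.

Given a field and a deterministic continuous path $a$, the *effective equation* is

$$
r_t=w_t-\int_0^tR(t,s)\,\ell_s\,ds,\qquad \ell_s=\ell(s,r_s,y,a_s).\tag{3}
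$$

It has a unique weak solution (Proposition 2). A Gaussian field and a path $a$ starting from $a_0$ solve the *DMFT equations* if, for a.e. $t$ and all $s\le t$,

$$
\begin{aligned}
\mathbb E\big[(v_t+\Lambda_tw_t)\,(w_*,w_s,M_s)^\top\big]&=-\delta\,\mathbb E\big[\ell_t\,(w_*,r_s,M_s)^\top\big],\\
\dot a_t&=\mathbb E\,h(t,r_t,y,a_t).
\end{aligned}\tag{4}
$$

These are evolution equations for the overlap $\mathbb E[w_tw_*^\top]$, the correlation $\mathbb E[w_tw_s^\top]$ and the integrated response $\mathbb E[w_tM_s^\top]=\int_0^sR(t,u)\,du$. For smooth coefficients, the familiar terms containing $\nabla_r\ell$ arise by Gaussian integration by parts on the right.

**Theorem 1.** *Under Hypotheses 1 and 2, equations (4) have a solution, and both the law of the field and the path $a$ are unique.*

*Let $\eta=\eta_d\ge0$ tend to zero at any speed. Then the second component of (1) converges to $a$ in $H^1(0,T)$, in probability. For every continuous $F$ of polynomial growth, paths being given the supremum norm,*

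$$
\frac1n\sum_{i=1}^nF(y_i,\theta_*^\top x_i,\theta^\top x_i)\to\mathbb EF(y,w_*,r),\qquad
\mathbb E_{x,y}F(y,\theta_*^\top x,\theta^\top x)\to\mathbb EF(y,w_*,w)
$$

*in probability, where $\mathbb E_{x,y}$ averages over a fresh sample.*

The theorem thus determines the training error, the test error and the limit of $d^{-1}\theta_t^\top\theta_s$.

The proof, given in Section 3, uses the fact that one sample contributes a drift of norm $O(1)$. Deleting it is therefore a change of measure which stays nondegenerate as $d\to\infty$. This fact underlies generalization bounds such as [17]. Here we compute the limit of the density and obtain an exact form of the cavity method of [1]. As in [3], the response is read off from the correlation with the noise.

Section 2 shows that the effective equation depends on the field in a Lipschitz way, whatever the regularity of $\ell$. This gives uniqueness, in the spirit of the entropy method for McKean–Vlasov equations [14]. It also gives the delocalization needed for non-Gaussian data. Applications to ReLU networks are in Section 4, and two auxiliary lemmas are in the Appendix.

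### 1.1. Assumptions and preliminaries

We write $|\cdot|$ for Euclidean and Frobenius norms, and $X$ for the matrix with rows $x_i$.

**Hypothesis 1.** The entries of $\sqrt d\,X$ are i.i.d., with a fixed sub-Gaussian law of mean zero and variance one. The initial value $a_0$ is fixed. The matrices $\theta_*\in\mathbb R^{d\times k_*}$ and $\theta_0$ are deterministic, their largest entry in absolute value is $o(\sqrt d)$, and

$$d^{-1}(\theta_*,\theta_0)^\top(\theta_*,\theta_0)\to\Sigma .$$

The $z_i$ are i.i.d., with a fixed sub-Gaussian law, and independent of $X$. The Borel map $\varphi$ has linear growth and takes values in a closed subset $\mathcal Y$ of a Euclidean space. It is almost surely continuous at $(w_*,z)$, where $(w_*,w_0)\sim N(0,\Sigma)$ is independent of $z$.

**Hypothesis 2.** The function $\Lambda$ is bounded and Borel. The function $f=(\ell,h)$ is Borel and, with $\omega=1+|r|+|y|$,

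$$
|\ell|\le L\omega,\qquad |h|\le L\omega^2,\qquad \operatorname{Lip}_a\ell\le L\omega,\qquad \operatorname{Lip}_ah\le L\omega^2 .\tag{5}
$$

For each $a$, the map $y\mapsto f(\cdot,\cdot,y,a)$ is continuous from $\mathcal Y$ to $L^1_{\rm loc}([0,T]\times\mathbb R^k)$.

The last condition is automatic if $\mathcal Y$ is finite. Given the data, the second equation in (1) defines $a$ as a nonanticipative functional of $\theta$. The first then has a drift of linear growth. So it has a weak solution, unique in law and given by Girsanov's formula [13, Section 5.3.B].

Extend $f$ by zero outside $[0,T]$, and let $f^\varepsilon=(\ell^\varepsilon,h^\varepsilon)$ be its mollification in $(t,r)$. This function is jointly continuous, is locally Lipschitz in $r$, and satisfies (5) with $4L$. For each $y$ and a.e. $(t,r)$, it converges to $f$ for all $a$. Moreover, for every $A$,

$$
\lim_{\varepsilon\to0}\ \sup_{|y|\le A}\int_0^T\!\!\int_{|r|\le A}\ \sup_{|a|\le A}|f^\varepsilon-f|^2\,dr\,dt=0 .\tag{6}
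$$

Indeed, (5) reduces these claims to fixed values of $a$, and mollification converges uniformly on compact subsets of $L^1_{\rm loc}$. Limits $\varepsilon\to0$ along solutions will be justified by absolute continuity with respect to a Gaussian law, as in [9, Section 2.3].

Let $\mathsf H(P,Q)^2=\int(\sqrt{dP}-\sqrt{dQ})^2$. The distance $\mathsf H$ does not increase under measurable maps, and $\mathsf H^2$ is bounded by the relative entropy. By Cauchy–Schwarz,

$$
\Big|\int F\,dP-\int F\,dQ\Big|\le \mathsf H(P,Q)\big(\|F\|_{L^2(P)}+\|F\|_{L^2(Q)}\big).\tag{7}
$$

For centered Gaussian families indexed by a separable Hilbert space, with covariance operators $\mathcal C^1,\mathcal C^2\ge cI$, we have

$$
\mathsf H\le c^{-1}\|\mathcal C^1-\mathcal C^2\|_{HS}.\tag{8}
$$

In finite dimension this holds because the two relative entropies add up to $\frac12\operatorname{Tr}[(\mathcal C^1)^{-1}(\mathcal C^1-\mathcal C^2)(\mathcal C^2)^{-1}(\mathcal C^1-\mathcal C^2)]$. The general case follows by taking increasing finite-dimensional projections.

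## 2. The effective equation and uniqueness for the DMFT equations

In this section a field may carry a *mark*. This is a real random variable $\xi$ with all moments such that $\mathcal G=\sigma(y,w_*,\zeta,\xi)$ is independent of $M$. Constants may depend on the fields, but not on $t$ or $\varepsilon$.

We also write $K$ for the Volterra operator with kernel $K$ on $L^2(0,t;\mathbb R^k)$. It is Hilbert–Schmidt, so $I+K$ has a causal inverse, bounded uniformly in $t\le T$. Note that

$$\int_0^tR(t,s)g_s\,ds=\int_0^t\big((I+K)g\big)_u\,du .$$

### 2.1. Existence, uniqueness and approximation

A weak solution of (3) is a continuous process $r$, adapted to a filtration $(\mathcal F_t)$ for which $M$ is a Brownian motion and $\mathcal G\subset\mathcal F_0$. Since $\sup_t\|R(t,\cdot)\|_{L^2}<\infty$, Gronwall's lemma gives

$$
\|r\|_\infty\le C(1+|y|+\|w\|_\infty).\tag{9}
$$

With $\ell^\varepsilon$ in place of $\ell$, equation (3) is uniquely solvable for every continuous path $w$. The solution $r^\varepsilon$ is a nonanticipative Borel function of $(y,w)$ and satisfies (9).

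**Proposition 2.** *Let $\Gamma$ be the law of a marked field, and let*

$$
\rho=\exp\Big(-\int_0^T\ell(t,w_t,y,a_t)\cdot dM_t-\frac12\int_0^T|\ell(t,w_t,y,a_t)|^2dt\Big).\tag{10}
$$

*Then $\int\rho\,d\Gamma=1$, and (3) has a weak solution. For every weak solution, $(y,w_*,r,M-\int_0^\cdot\ell_s\,ds,\xi)$ has law $\rho\Gamma$. Moreover, for a.e. $t$ and all $s$,*

$$
\mathbb E\big[f^\varepsilon(t,r^\varepsilon_t,y,a_t)\,(1,w_*,r^\varepsilon_s,M_s,\xi)^\top\big]\to\mathbb E\big[f(t,r_t,y,a_t)\,(1,w_*,r_s,M_s,\xi)^\top\big].\tag{11}
$$

*Proof.* Given $\mathcal G$, the process $w$ is continuous and Gaussian. By Fernique's theorem, Novikov's condition holds on short intervals, so $\mathbb E[\rho\,|\,\mathcal G]=1$ [13, Corollary 3.5.14]. Under $\rho\Gamma$, the process $\hat M=M+\int_0^\cdot\ell(s,w_s,y,a_s)ds$ is Brownian. Hence $w$ solves (3) for the field $\zeta+\int R\,d\hat M$.

Conversely, let $r$ be a weak solution. By (9), the same criterion gives an equivalent measure, unchanged on $\mathcal G$, under which $M'=M-\int_0^\cdot\ell_s\,ds$ is Brownian. Since $r=\zeta+\int R\,dM'$, the law of $(y,w_*,r,M',\xi)$ under that measure is $\Gamma$. The density of the original measure is (10) evaluated at $(r,M')$.

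For $t>0$, the law of $w_t$ given $\mathcal G$ has a density, because $I+K$ is invertible. Thus $f^\varepsilon(t,w_t,y,a_t)\to f(t,w_t,y,a_t)$ almost everywhere for $dt\otimes\Gamma$. The corresponding densities $\rho^\varepsilon$ converge to $\rho$ in probability, and hence in $L^1(\Gamma)$. Now write both sides of (11) as integrals against $\Gamma$, and use (9) for uniform integrability. ∎

### 2.2. Adapted shifts of the field

**Lemma 3.** *Let $\beta$ be progressively measurable for the filtration generated by $\mathcal G$ and $M$. With paths restricted to $[0,t]$, the laws of $(y,w_*,\xi,w+\int_0^\cdot\beta)$ and $(y,w_*,\xi,w)$ satisfy*

$$\mathsf H^2\le C\,\mathbb E\int_0^t|\beta_s|^2ds .$$

*Proof.* The process $\beta'=(I+K)^{-1}\beta$ is progressively measurable. The shifted path is obtained by substituting $M+\int_0^\cdot\beta'$ for $M$ in (2). Apply Lemma 10(iii) conditionally on $\mathcal G$. ∎

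**Proposition 4.** *Let $m\in H^1(0,T;\mathbb R^k)$ be deterministic, with $m_0=0$. Suppose that $\xi$ is centered and independent of $(y,w-\xi m)$. Then, for a.e. $t$,*

$$|\mathbb E[\ell_t\,\xi]|\le C\|\dot m\|_{L^2(0,t)} .$$

*Proof.* By (11) we may replace $\ell$ by $\ell^\varepsilon$. Then $\ell_t=\Psi_t(y,w|_{[0,t]})$, where $|\Psi_t|\le C(1+|y|+\sup_{s\le t}|w_s|)$. By independence, $\mathbb E[\xi\,\Psi_t(y,w-\xi m)]=0$. Apply (7) and Lemma 3 with $\beta=-\xi\dot m$. ∎

### 2.3. Uniqueness

**Proposition 5.** *Equations (4) have at most one solution.*

*Proof.* Take two solutions, indexed by $p=1,2$. For

$$q=(c,\phi)\in\mathcal H_t=\operatorname{Ran}\Sigma\oplus L^2(0,t;\mathbb R^k),$$

put $\mathsf L_q(w)=c\cdot(w_*,w_0)+\int_0^t\phi\cdot dw$. Let $\mathcal C^p$ be the covariance operator of this family under the $p$th field. Define

$$
e(t)=\sup\Big|(\mathbb E^1-\mathbb E^2)\Big[v_t\Big(\mathsf L_q(w)+\int_0^t\psi\cdot dM\Big)\Big]\Big|,\qquad
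\Delta(t)=\int_0^t\big(e^2+|\dot a^1-\dot a^2|^2\big)\,ds .
$$

The supremum is over $|q|\le1$ and $\|\psi\|_{L^2}\le1$, and may be restricted to step functions $\phi,\psi$. We have $\Delta(T)<\infty$. We shall prove that $\Delta'\le C\Delta$ almost everywhere. Fix $t$ and write $\Delta=\Delta(t)$. All paths and operators are restricted to $[0,t]$.

*Step 1. Comparison of the fields.* Since $\mathbb E[v_s\int_0^s\psi\cdot dM]=(K\psi)_s$, we have $\|K^1-K^2\|_{HS}^2\le k\Delta$. With $q_s=(c,\phi1_{[0,s]})$, Itô's formula gives

$$
\langle\mathcal C^pq,q\rangle=c\cdot\Sigma c+\|\phi\|_{L^2}^2+2\int_0^t\phi_s\cdot\mathbb E^p[v_s\mathsf L_{q_s}(w)]\,ds .
$$

So $\mathcal C^1-\mathcal C^2=S+S^*$, where $(Sq)_s=(\mathbb E^1-\mathbb E^2)[v_s\mathsf L_{q_s}(w)]$. The map $q\mapsto(Sq)_s$ has rank at most $k$ and norm at most $e(s)$. Hence

$$
\|K^1-K^2\|_{HS}+\|\mathcal C^1-\mathcal C^2\|_{HS}\le C\sqrt\Delta .\tag{12}
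$$

Conditioning on $\mathcal G$ gives $\|\mathsf L_q(w)\|_2\ge\|(I+K^p)^*\phi\|\ge\|\phi\|/C$. Also, $\|\mathsf L_q(w)\|_2\ge|\Sigma^{1/2}c|-C\|\phi\|$. Together these bounds yield $\mathcal C^p\ge I/C$.

The conditional law of $y$ given $(w_*,w)$ is the same for both fields. By (8), the two laws of $(y,w_*,w)$ are therefore at distance $\mathsf H\le C\sqrt\Delta$.

*Step 2. Comparison of the effective processes.* In this step and the next, keep the fields and the paths $a^p$, but replace $f$ by $f^\varepsilon$. Write $\ell^p(r)_s=\ell^\varepsilon(s,r_s,y,a^p_s)$. Let $r^p$ solve the $p$th equation (3), and let $\nu^p$ be the law of $(y,w_*,r^p)$.

The path $r^1$ solves the second equation with input $w+\int_0^\cdot\beta$, where

$$
\beta=(I+K^2)\ell^2(r^1)-(I+K^1)\ell^1(r^1).
$$

By (5), (9) and (12), $\mathbb E^1\|\beta\|_{L^2}^2\le C\Delta$. By Lemma 3 and Step 1, the law of $(y,w_*,w+\int_0^\cdot\beta)$ under the first field is within $C\sqrt\Delta$ of the law of $(y,w_*,w)$ under the second. Applying the solution map of the second equation to both gives

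$$
\mathsf H(\nu^1,\nu^2)\le C\sqrt\Delta .\tag{13}
$$

*Step 3. Comparison of the right-hand sides of (4).* Estimate (13) says nothing about $M$, so we eliminate it. The variable $\ell^p(r^p)_t$ is a function of $(z,w_*,w)$. By Gaussian conditioning,

$$
\mathbb E^p\Big[\int_0^t\psi\cdot dM\,\Big|\,z,w_*,w\Big]=\mathsf L_{q^p}(w),\qquad q^p=(c^p,\phi^p)=(\mathcal C^p)^{-1}\big(0,(I+K^p)\psi\big).
$$

Step 1 gives $|q^p|\le C$ and $|q^1-q^2|\le C\sqrt\Delta$. Expressing $w$ through $r^p$ by (3), we get

$$
\mathbb E^p\Big[\ell^p(r^p)_t\Big(\mathsf L_q(r^p)+\int_0^t\psi\cdot dM\Big)\Big]=\int F^p\,d\nu^p,
$$

where

$$
F^p=\ell^p(r)_t\,\big\{\mathsf L_{q+q^p}(r)+\langle\phi^p,(I+K^p)\ell^p(r)\rangle\big\}.
$$

By (3) and (9), $q\mapsto\mathsf L_q(r)$ extends from step functions to a bounded linear map into $L^4(\nu^1+\nu^2)$. Consequently, in $L^2(\nu^1+\nu^2)$,

$$\|F^p\|\le C,\qquad\|F^1-F^2\|\le C\sqrt\Delta .$$

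By (7) and (13), $|\int F^1d\nu^1-\int F^2d\nu^2|\le C\sqrt\Delta$. In the same way, the two expectations of $h^\varepsilon$ differ by at most $C\sqrt\Delta$.

*Step 4. Conclusion.* Take $\phi,\psi$ to be step functions and let $\varepsilon\to0$, using (11). For a.e. $t$, the bounds of Step 3 then hold for $f$ itself. The terms of (4) containing $\Lambda_tw_t$ are controlled by (12). Hence

$$e(t)+|\dot a^1_t-\dot a^2_t|\le C\sqrt{\Delta(t)},$$

and $\Delta\equiv0$ by Gronwall's lemma. So $a^1=a^2$, and by (12) the two Gaussian fields have the same covariance. ∎

## 3. Proof of Theorem 1

We realize (1) on the space of data and paths $\theta$, and call its law $\mathbb P$. The parameter $a$, the drift $b$ of $\theta$, and $B=\theta-\theta_0-\int_0^\cdot b$ are functionals on this space. Constants now do not depend on $d$.

Let $J$ be the first index $j$ for which the row $\theta^j$ maximizes $\sup_t|\theta^j_t|$. To a sample $(x,y)$ associate

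$$
Y(x,y)=(y,\ \theta_*^\top x,\ \theta^\top x,\ B^\top x,\ \sqrt d\,x^J),
$$

and call the five coordinates $(y,w_*,w,M,\xi)$. The last one will detect whether $\theta$ concentrates on a row. Let $\Gamma_d$ be the law of $Y(x,y)$ for a fresh sample, with $(\theta,B)$ frozen. For the training samples, put

$$
f_i(t)=(\ell_i,h_i)(t)=f(t,\theta_{\kappa(t)}^\top x_i,y_i,a_{\kappa(t)}),\qquad U_i=\big(Y(x_i,y_i),f_i\big),\qquad \mu_d=\frac1n\sum_{i=1}^n\delta_{U_i},
$$

where $f_i$ is viewed in $L^2(0,T)$.

Let $\phi$ be a column of $\theta_*$, $\theta_s$ or $B_s$, or the vector $\sqrt d\,e_J$. Let $\chi=\phi\cdot x$ be the corresponding coordinate of $Y$. Pairing (1) with $\phi/d$ and using $\mathbb E[xx^\top]=I/d$, we obtain the exact identities

$$
\int\Big(w_t-w_0-M_t+\int_0^t\Lambda_uw_{\kappa(u)}du\Big)\chi\,d\Gamma_d=-\frac nd\int\Big(\int_0^t\ell_u\,du\Big)\chi\,d\mu_d,\qquad \dot a=\int h\,d\mu_d .\tag{14}
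$$

Take a limit point $(\Gamma,a,\mu)$ as in Proposition 6 below. The moment bounds stated there allow us to pass to the limit in (14), the second identity being read in $L^2(0,T)$. We do so for rational $s,t$, extend by continuity, and differentiate in $t$.

For $\chi=\xi$ and $m_t=\int w_t\xi\,d\Gamma$, the result is

$$
\dot m_t+\Lambda_tm_t=-\delta\,\mathbb E[\ell_t\,\xi].
$$

Proposition 4 and Gronwall's lemma force $m\equiv0$. By Proposition 6(i), the limiting field is Gaussian. The other choices of $\chi$ then give (4), which proves existence.

By Proposition 5, all limit points coincide and are deterministic once the mark is dropped. This gives convergence in probability along the whole sequence. The moment bounds extend it to test functions of polynomial growth, and the second identity in (14) gives convergence of $\dot a$ in $L^2$. Theorem 1 is thus reduced to the following statement.

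**Proposition 6.** *Under $\Gamma_d$ and under $\mu_d$, all moments of $|y|+|w_*|+\|w\|_\infty+\|M\|_\infty$, and the second moment of $\xi$, are bounded in probability. Every subsequence has a further subsequence along which $(\Gamma_d,a,\mu_d)$ converges in law to some $(\Gamma,a,\mu)$ with the following almost sure properties.*

*(i) $\Gamma$ is the law of a marked field. The path $m_t=\int w_t\xi\,d\Gamma$ belongs to $H^1$ and vanishes at $0$. The mark is centered and independent of $(y,w-\xi m)$. If $m\equiv0$, the field is Gaussian.*

*(ii) $\mu$ is the law of $(y,w_*,r,M,\xi,f(\cdot,r,y,a))$, where $r$ solves (3) for this field and this path $a$.*

*Proof.* Delete samples 1 and 2 from both sums in (1), keeping the factor $1/n$. This defines functionals $a^0,b^0,B^0$ and a law $\mathbb P^0$ on the same space. Under $\mathbb P^0$, the two deleted samples are independent of $(\theta,a^0,b^0,B^0)$.

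A superscript $0$ on $f_i$, $\ell_i$, $Y$ or $\Gamma_d$ means that $(a,B)$ is replaced by $(a^0,B^0)$. Put $r_i=\theta^\top x_i$, $M_i^0=(B^0)^\top x_i$ and $D=b-b^0$. Then

$$
Z:=\frac{d\mathbb P}{d\mathbb P^0}=\exp\Big(\int_0^T\langle D,dB^0\rangle-\frac12\int_0^T|D|^2dt\Big),\qquad B=B^0-\int_0^\cdot D\,ds .\tag{15}
$$

*Step 1. A priori bounds.* Define

$$
G_t=\Big\{\|X\|_{\rm op}\le A_1,\ \ \sum_i|y_i|^2\le A_1d,\ \ \sup_{s\le t}|\theta_s|^2\le A_2d\Big\},
$$

$$
N_t=1+\sum_{i=1,2}\Big(|y_i|+\sup_{s\le t}|r_i(s)|\Big).
$$

Choose $A_1$ large, and then $A_2$ large. The operator norm bound for sub-Gaussian matrices [21, Theorem 4.4.5] and Gronwall's lemma show that $G_T$ has probability tending to one under both laws.

On $G_t$, for $s\le t$, the mean of $(1+|r_i(s)|+|y_i|)^2$ over $i$ is bounded. By (5),

$$|b_s|+|b_s^0|+N_s\le C\sqrt d,\qquad |\dot a_s|+|\dot a^0_s|\le C,$$

and Gronwall's lemma gives $|a_s-a_s^0|\le CN_s^2/n$. Therefore

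$$
\Big|D_s+\sum_{i=1,2}x_i\,\ell^0_i(s)^\top\Big|=\Big|\sum_{i=1}^nx_i\,(\ell_i-\ell_i^0)(s)^\top\Big|\le\frac{CN_s^2}{\sqrt d},\qquad |D_s|\le CN_s .\tag{16}
$$

For $i=1,2$ we have

$$
r_i(t)=\theta_0^\top x_i+M^0_i(t)+\int_0^t(b^0_s)^\top x_i\,ds .\tag{17}
$$

Under $\mathbb P^0$ and given the data, $M_i^0$ is Brownian with variance parameter $|x_i|^2$. Moreover $x_i$ is independent of $b^0$, and $\phi\cdot x_i$ has sub-Gaussian norm at most $C|\phi|/\sqrt d$ for deterministic $\phi$. Minkowski's inequality, applied to $\int_0^T|(b^0_s)^\top x_i|\,1_{\{|b^0_s|\le C\sqrt d\}}ds$, gives

$$
\mathbb P^0(G_t\text{ holds and }N_t\ge u\text{ for some }t)\le Ce^{-cu^2}.\tag{18}
$$

We transfer this bound to $\mathbb P$. Fix $\gamma\in(0,1)$ and $s\le T-\gamma$. Let $\tau$ be the first time that $N$ reaches $u$, capped at $s+\gamma$. On $G_T\cap\{N_s\le\sqrt\gamma\,u\}$, (16) gives $\int_0^\tau|D|^2\le C\gamma u^2$. By Lemma 10(i) and (18),

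$$
\mathbb P(G_T,\ N_{s+\gamma}\ge u)\le\mathbb P(G_T,\ N_s>\sqrt\gamma\,u)+Ce^{(C\gamma-c)u^2/2}.
$$

Take $\gamma$ small, with $T/\gamma$ an integer, and iterate from $s=0$. This yields $\mathbb P(G_T,N_T\ge u)\le Ce^{-c'u^2}$.

The moment bounds for $\mu_d$ now follow from exchangeability, since $\theta_*^\top x_i$ is sub-Gaussian and $B^\top x_i$ is conditionally Brownian. For the mark, use $\int\xi^2d\mu_d\le\frac dn\|X\|_{\rm op}^2$. The bounds for $\Gamma_d$ follow from the analogue of (17) for a fresh sample.

*Step 2. The limiting field.* In this step and the next we work under $\mathbb P^0$. Given $(\Gamma_d^0,a^0)$, the variables $Y_i^0=Y^0(x_i,y_i)$, $i=1,2$, are independent with law $\Gamma_d^0$. The norms $\|(b^0)^\top x_i\|_{L^2}$ are bounded in probability. By (17), the $Y_i^0$ are tight, and hence so is $\Gamma^0_d$. The path $a^0$ is tight by Step 1. Along a subsequence,

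$$
(\Gamma_d^0,a^0,Y_1^0,Y_2^0)\Rightarrow(\Gamma,a,Y_1,Y_2),\tag{19}
$$

where $Y_1,Y_2$ are independent with law $\Gamma$ given $(\Gamma,a)$.

We check (i). By Skorokhod's theorem and a further extraction, we may couple the systems so that almost surely $\Gamma_d^0\to\Gamma$, $\sup_t|b_t^0|\le C\sqrt d$ for large $d$, and

$$
\frac{\max_j\|B^{0,j}\|_\infty}{\sqrt d}\to0,\qquad \frac{(B^0_s)^\top B^0_t}d\to sI,\qquad \frac{(B^0_t-B^0_s)^\top(\theta_*,\theta_u)}d\to0\tag{20}
$$

for all rational $u\le s\le t$. Each limit in (20) holds in probability, the last one because the increment is independent of $\theta_u$.

Fix such a realization. The coordinates $w_*,w_t,M_t,\xi$ are uniformly sub-Gaussian under $\Gamma_d^0$, so their covariances converge. By Lindeberg's theorem, under $\Gamma$ the process $M$ is Brownian and $(w_*,w_0)\sim N(0,\Sigma)$. By the continuous mapping theorem, $y$ can be represented as $\varphi(w_*,z)$ with $z$ independent of $(w_*,w,M,\xi)$. By lower semicontinuity, $w-M$ has a derivative $v$, and $\|v\|_{L^2}$ has all moments.

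Let $\Pi$ be the orthogonal projection in $L^2(\Gamma)$ onto the closed linear span of $M$. Then $\Pi v_t=\int_0^TK(t,s)\,dM_s$ for a square integrable kernel $K$. By (20), $K(t,s)=0$ for a.e. $s>t$, and $\Pi$ annihilates $w_*$, $w_0$ and $\xi$. Thus (2) holds with $\zeta=w-\Pi w$.

For a finite set $S$ of rational times, let $\Pi_S$ be the projection onto the span of $(M_s)_{s\in S}$. The variables $w_*$, $\xi$ and $w_t-\Pi_Sw_t$ are limits of linear forms in $x$, and are uncorrelated with $(M_s)_{s\in S}$. By Lemma 11 they are jointly independent of it. Letting $S$ increase shows that $(y,w_*,\zeta,\xi)$ is independent of $M$. So $\Gamma$ is the law of a marked field.

Next, $m^d_t:=\theta_t^J/\sqrt d=\int w_t\xi\,d\Gamma_d^0$ converges to $m_t$. The convergence is uniform and $m$ is Lipschitz, because $m^d-B^{0,J}/\sqrt d$ is uniformly Lipschitz. Hypothesis 1 gives $m_0=0$.

Under $\Gamma_d^0$, the variables $w-\xi m^d$ and $w_*-\xi\theta_*^J/\sqrt d$ do not involve $x^J$. In the limit, $\xi$ is therefore independent of $(y,w-\xi m)$. Finally, if $m\equiv0$, the choice of $J$ shows that all rows of $\theta$ are uniformly $o(\sqrt d)$. Lindeberg's theorem then makes $(w_*,w,M)$ Gaussian.

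*Step 3. The discontinuous functionals.* We claim that, jointly with (19) and for $i=1,2$,

$$
\Big(f_i^0,\int_0^T\ell_i^0\cdot dM_i^0\Big)\Rightarrow\Big(f(\cdot,w,y,a),\int_0^T\ell(t,w_t,y,a_t)\cdot dM_t\Big)\ \text{ evaluated at }Y_i .\tag{21}
$$

Let $f_i^{0,\varepsilon}$ be defined like $f_i^0$, with $f^\varepsilon$ in place of $f$. We first show that, for every $\gamma>0$,

$$
\lim_{\varepsilon\to0}\limsup_{d\to\infty}\mathbb P^0\big(\|f_i^{0,\varepsilon}-f_i^0\|^2_{L^2}>\gamma\big)=0 .\tag{22}
$$

By tightness it suffices, for each $A$, to bound the probability that $(y_i,r_i)$ lies in

$$
E=\Big\{(y,r):\ |y|+\|r\|_\infty\le A,\ \ \int_0^T\sup_{|a|\le A}|f^\varepsilon-f|^2(t,r_{\kappa(t)},y,a)\,dt>\gamma\Big\}.
$$

The drift in (17) is bounded in $L^2(0,T)$ in probability, and $|x_i|\to1$. By Lemma 10(ii), applied conditionally on the data, we may replace $r_i$ by $\theta_0^\top x_i+M_i^0$.

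Suppose $|x_i|\ge1/2$ and $t\ge t_0>2\eta_d$. At time $\kappa(t)$, this Brownian motion has conditional density at most $Ct_0^{-k/2}$. By Markov's inequality and (6), the probability of $E$ is then at most

$$\gamma^{-1}\big(C_At_0+t_0^{-k/2}o_\varepsilon(1)\big)+o_d(1).$$

This proves (22).

Since $f^\varepsilon$ is continuous and the paths are tight, $f_i^{0,\varepsilon}$ can in turn be approximated in $L^2$, in probability and uniformly for large $d$, by step processes. We take the values $f^\varepsilon(t_l,r_i(t_l),y_i,a^0_{t_l})$ on the intervals $[t_l,t_{l+1})$ of a fixed partition. Both approximations carry over to the stochastic integrals, because the quadratic variation of the error is small in probability.

For the step processes, the pair in (21) is a continuous function of $(a^0,Y_i^0)$. The same two approximations converge on the right of (21), conditionally on $(\Gamma,a)$, as in the proof of Proposition 2. The claim follows from [5, Theorem 3.2].

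*Step 4. Restoring the two samples.* We have $x_i\cdot x_j\to\delta_{ij}$ for $i,j\le2$. By (15), (16) and (18), up to errors tending to zero in $\mathbb P^0$-probability,

$$
\log Z=-\sum_{i=1,2}\Big(\int_0^T\ell_i^0\cdot dM_i^0+\frac12\int_0^T|\ell_i^0|^2dt\Big),\qquad B^\top x_i=M_i^0+\int_0^\cdot\ell_i^0\,ds .
$$

Likewise $a-a^0\to0$ and $f_i-f^0_i\to0$. The Wasserstein distance between $\Gamma_d$ and $\Gamma_d^0$ is at most $d^{-1/2}\int_0^T|D|\,dt$, which also tends to zero.

By (21), $Z$ converges in law, jointly with all these variables, to $\rho_1\rho_2$, where $\rho_i$ is (10) evaluated at $Y_i$. By Proposition 2, $\mathbb E[\rho_1\rho_2\,|\,\Gamma,a]=1$. Since $\mathbb E^0Z=1$, the variables $Z$ are uniformly integrable. The joint limit under $\mathbb P$ is therefore the limit under $\mathbb P^0$ weighted by $\rho_1\rho_2$.

The weight does not change the law of $(\Gamma,a)$, so (i) still holds. Let $\hat\mu$ be the law described in (ii). By Proposition 2, the limits of $U_1,U_2$ under $\mathbb P$ are independent with law $\hat\mu$ given $(\Gamma,a)$.

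We finish with the usual exchangeability argument [20]. Tightness of $U_1$ implies tightness of $\mu_d$, so we may extract a joint limit $(\Gamma,a,\mu)$. For bounded continuous $F$ and $p=1,2$, exchangeability gives

$$\mathbb E\big[\mu(F)^p\,\big|\,\Gamma,a\big]=\hat\mu(F)^p .$$

Thus $\mu(F)=\hat\mu(F)$ almost surely, and $\mu=\hat\mu$. ∎

**Remark 7.** By Proposition 2, the first limit in Theorem 1 equals $\mathbb E[\rho\,F(y,w_*,w)]$. Asymptotically, the training distribution is the test distribution tilted by the explicit density (10).

**Remark 8.** The theorem gives no rate of convergence and does not cover nonlinear regularizers such as those in [10]. The estimates degenerate as the noise level tends to zero. We do not know how to prove DMFT for noiseless gradient flow of ReLU networks from a nondegenerate initialization.

## 4. Examples

We first show that Theorem 1 is false as stated without noise, and then turn to neural networks.

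### 4.1. Instability without noise

Take $k=1$, $\Lambda=0$, $\ell(r)=-\operatorname{sign}r$ with $\operatorname{sign}0=0$, and $\eta_d>0$. Delete the noise. One step is

$$\theta'=\theta+\eta g,\qquad g=\sum_ix_i\operatorname{sign}(x_i\cdot\theta).$$

Starting from $\theta_0=0$, nothing moves.

Now start from $\theta_0=e_1$, and put $V(\theta)=\sum_i|x_i\cdot\theta|=g\cdot\theta$. We have

$$
V(\theta')\ge V(\theta)+\eta|g|^2,\qquad |\theta'|\le|\theta|+\eta|g|,\qquad |g|\ge V(\theta)/|\theta| .
$$

So $V(\theta)/|\theta|$ is nondecreasing along the iteration. Its initial value is at least $c\sqrt d$ with high probability. Since $|\theta'|\ge|\theta|+\eta V(\theta)/|\theta|$, we get $|\theta_t|\ge ct\sqrt d$ at the grid times.

The two initial conditions have the same $\Sigma$ but different macroscopic behavior. With any positive noise, Theorem 1 gives them the same limit.

### 4.2. Two-layer ReLU networks

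Let $\mathsf f(r,a)=\sum_{j\le k}a_jr_j^+$, and train both layers on the square loss. This is (1) with

$$
\ell_j=(\mathsf f-y)\,a_j\,1_{\{r_j>0\}},\qquad h_j=-(\mathsf f-y)\,r_j^+ .
$$

Hypothesis 2 holds once $a$ is replaced in these formulas by its projection onto a ball of radius $A$. Inside the ball, $a\cdot h=-(\mathsf f-y)\mathsf f\le y^2/4$. Hence, for $A$ large, the solution of (4) satisfies

$$|a_t|^2\le|a_0|^2+\tfrac12T\,\mathbb Ey^2<(A-1)^2 .$$

By Theorem 1, with probability tending to one the projection is never active in (1). The theorem therefore holds for the unmodified network, for every $T$. In particular, the training and test errors at time $t$ converge to

$$
\tfrac12\,\mathbb E\big(\mathsf f(r_t,a_t)-y\big)^2\qquad\text{and}\qquad\tfrac12\,\mathbb E\big(\mathsf f(w_t,a_t)-y\big)^2 .
$$

The same argument applies to every Lipschitz activation.

### 4.3. Deep networks with noise on all parameters

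In a deeper ReLU network of fixed widths, $a$ collects the biases and all weights after the first layer. The gradients are then discontinuous in $a$ as well. This can be allowed if $a$ also receives noise.

Let $\eta=0$ and let $\mathcal Y$ be finite. Let $\ell(r,y,a)$ and $h(r,y,a)$ be arbitrary bounded Borel functions, for instance clipped gradients. Replace the second equation of (1) by

$$
da_t=\bar h^d_t\,dt+dW_t,\qquad \bar h^d_t=\frac1n\sum_{i=1}^nh(\theta_t^\top x_i,y_i,a_t),
$$

where $W$ is an independent Brownian motion.

For a continuous path $\alpha$, the coefficients $(\ell,h)(r,y,\alpha_t)$ satisfy Hypothesis 2. Let $\mathbb E^\alpha$ refer to the corresponding solution of (4), and put $\bar h_t(\alpha)=\mathbb E^\alpha h(r_t,y,\alpha_t)$.

**Corollary 9.** *The process $a$ converges in law to the unique weak solution of*

$$d\alpha_t=\bar h_t(\alpha)\,dt+dW_t,\qquad\alpha_0=a_0 .$$

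*Jointly with it, the two averages in Theorem 1 converge to $\mathbb E^\alpha F(y,w_*,r)$ and $\mathbb E^\alpha F(y,w_*,w)$.*

*Proof.* Let $\mathbb P'$ be the law of the system in which $a=a_0+W$. Conditionally on $a$, Theorem 1 applies. It gives convergence of the two averages in $\mathbb P'$-probability, and $\bar h^d\to\bar h(a)$ in $L^2(dt\otimes\mathbb P')$.

As the limit of $\mathbb E'[\bar h^d\,|\,a]$, the bounded functional $\bar h$ has a progressively measurable version. The law of the actual system has density

$$\exp\Big(\int_0^T\bar h^d\cdot dW-\frac12\int_0^T|\bar h^d|^2dt\Big)$$

with respect to $\mathbb P'$. These densities converge in $L^1$ to the same expression with $\bar h(a)$ in place of $\bar h^d$. That expression is the Girsanov density of the equation for $\alpha$. ∎

## Appendix

### A.1. Estimates from Girsanov's theorem

**Lemma 10.** *Let $W$ be a Brownian motion under $Q$, and let $\beta$ be progressively measurable with $\int_0^T|\beta|^2<\infty$ almost surely. Write $\mathcal E_t(\beta)=\exp(\int_0^t\beta\cdot dW-\frac12\int_0^t|\beta|^2)$.*

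*(i) Suppose that $P=\mathcal E_T(\beta)Q$ is a probability, $\tau\le T$ is a stopping time and $E\in\mathcal F_\tau$. Then*
$$P\Big(E,\ \int_0^\tau|\beta|^2\le\lambda\Big)\le e^{\lambda/2}Q(E)^{1/2}.$$

*(ii) For every Borel set $E$ of paths,*
$$Q\Big(W+\int_0^\cdot\beta\in E,\ \int_0^T|\beta|^2\le\lambda\Big)\le e^{\lambda/2}Q(W\in E)^{1/2}.$$

*(iii) The relative entropy of the law of $W+\int_0^\cdot\beta$ with respect to Wiener measure is at most $\frac12\mathbb E_Q\int_0^T|\beta|^2$.*

*Proof.* For (i), write $\mathcal E_\tau(\beta)=\mathcal E_\tau(2\beta)^{1/2}\exp(\frac12\int_0^\tau|\beta|^2)$. Then use Cauchy–Schwarz and $\mathbb E_Q\mathcal E_\tau(2\beta)\le1$.

For (ii), set $\beta$ to zero once $\int|\beta|^2$ reaches $\lambda$. Under $Q'=\mathcal E_T(-\beta)Q$, the process $W+\int_0^\cdot\beta$ is Brownian. Apply (i) with $(Q,Q')$ in place of $(P,Q)$.

Assertion (iii) is Föllmer's inequality; see [15, Proposition 1]. ∎

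### A.2. Asymptotic independence of linear forms

**Lemma 11.** *Let $\Xi\in\mathbb R^d$ have i.i.d. entries with a fixed law of mean zero and variance one. Let $\phi_d,\psi_d$ be deterministic matrices with $d$ rows, fixed numbers of columns and bounded norms. Suppose that $\phi_d^\top\psi_d\to0$ and that the entries of $\psi_d$ tend to zero uniformly. Then the two components of every weak limit of $(\phi_d^\top\Xi,\psi_d^\top\Xi)$ are independent.*

*Proof.* By taking linear combinations of columns, it is enough to treat vectors and to show that

$$\mathbb Ee^{i(\phi+\psi)\cdot\Xi}-\mathbb Ee^{i\phi\cdot\Xi}\,\mathbb Ee^{i\psi\cdot\Xi}\to0 .$$

Let $\epsilon=\max_j|\psi^j|$ and $S=\{j:|\phi^j|>\sqrt\epsilon\}$. Then $|S|\le C/\epsilon$, so $|\psi1_S|^2\le C\epsilon$. We may therefore assume that $\psi$ vanishes on $S$. The coordinates in $S$ then contribute the same factor to both terms.

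Outside $S$, all coefficients tend to zero uniformly. For such a bounded vector $u$, we have $\mathbb Ee^{iu\cdot\Xi}=e^{-|u|^2/2}+o(1)$. The claim follows from $\phi\cdot\psi\to0$. ∎
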